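# Exact Min-Sum Motion Planning for Two Square Robots in Polygonal Environments of Bounded Clutter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W\subset\mathbb R^2$ be a polygonal environment with $n$ vertices, and let $A,B$ be two unit-square robots translating in $W$. We wish to move them from given sources to given targets, without collisions, so that the sum of the Euclidean lengths of their paths is minimum. Approximation schemes for this problem are known. Whether it can be solved exactly in polynomial time has been open, even in a simple polygon.

We give an exact polynomial-time algorithm for simple polygons and for polygons with any fixed number of holes. More generally, the algorithm runs in polynomial time, with any number of holes, whenever the small holes and narrow gaps of $W$ form clusters of bounded diameter. No clearance or separation is assumed of the robots. The proof shows that some optimal plan passes, once in every constant number of moves, through one of polynomially many precomputable configurations.

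## 1 Introduction

A shortest path for one robot among polygonal obstacles in the plane bends only at vertices of the free space, so it can be found by a graph search. For two robots this fails. One robot may have to step aside and wait at a point that is not a vertex, and the best such point depends on where the other robot waits before and after. Unless this chain of dependencies can be cut, one faces a shortest-path problem in a four-dimensional polyhedral space, and the general problem of this kind is NP-hard already in three dimensions [9]. In this paper we show how to cut the chain for two square robots.

**Problem statement.** Let $\square=[-1,1]^2$, and let $W$ be a connected closed polygon with $n$ vertices and $h$ holes. The *free space* is $\mathcal F=\{p: p+\square\subseteq W\}$, and $d(p,q)$ denotes the Euclidean shortest-path distance in $\mathcal F$. Two points *overlap* if $\|p-q\|_\infty<2$. A *configuration* is a pair $(a,b)$ of non-overlapping points of $\mathcal F$. A *plan* is a continuous path of configurations, and its *cost* is the sum of the Euclidean lengths of the two robots' paths. Given configurations $\mathbf s$ and $\mathbf t$, we seek a plan from $\mathbf s$ to $\mathbf t$ of minimum cost, called a *min-sum plan*.

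Our running time depends on one parameter. Let $G$ be the union of the one or two components of $\mathcal F$ that contain the robots. Two overlapping points of $G$ are *linked* if an $xy$-monotone path in $\mathcal F$ joins them. Such a path, called a *link*, has length less than $4$. A point of $G$ is *pinched* if it overlaps a point of $G$ to which it is not linked. This happens when a corner of the robot reaches through a gap that is too narrow to pass.

Fix a sufficiently large absolute constant $C$, and put $Q(z)=z+C\square$. A point $z$ is *regular* if $Q(z)$ contains no pinched point and no entire hole. The *clutter diameter* of the instance is the supremum of the $\ell_\infty$-diameters of connected sets of non-regular points.

We work in the real RAM with roots of constant-degree polynomials. Sums of square roots have to be compared already for a single robot.

**Related work.** Feasibility for two robots can be decided in polynomial time [5, 14], whereas it is PSPACE-hard for many unit squares [15]. In the absence of obstacles, min-sum plans have been characterized for two disks [13] and for two squares [10].

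Among obstacles, Agarwal, Halperin, Sharir and Steiger [2] gave a $(1+\varepsilon)$-approximation for two squares and left the exact complexity open. Agarwal, Holmgren and Steiger [3] gave a bicriteria approximation scheme for any fixed number of squares or disks, and they again ask whether the two-robot problem is in P. Bandyapadhyay, Lochet, Saurabh and Xue [6] then obtained an FPTAS for any fixed number of polygonal robots.

The known exact algorithms use the $\ell_1$-metric. They handle two squares in a rectilinear environment [1] and several squares in a convex domain [8]. They rely on snapping to a grid or on linear programming, neither of which applies to Euclidean lengths.

**Our results.** The following is our main result.

**Theorem 1.** *For every fixed $\Delta$ there is a polynomial-time algorithm that, given an instance with two unit-square robots and clutter diameter at most $\Delta$, computes a min-sum plan or reports that no plan exists.*

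**Corollary 2.** *A min-sum plan for two unit squares can be computed in polynomial time in each of the following cases.*

1. *$W$ is a simple polygon, or has a fixed number of holes.*
2. *$W$ has any number of holes, distinct boundary components are at $\ell_\infty$-distance at least $2$, and any two holes of $\ell_\infty$-diameter at most $2C$ are more than $2C$ apart.*

To our knowledge, this is the first exact polynomial-time algorithm for Euclidean min-sum planning of more than one robot among obstacles. It answers the question of [2, 3] for these environments. It does not answer it for all environments: instances with arbitrarily long chains of small holes or pinched points remain open. The exponent depends on $\Delta$ and is large even for simple polygons.

We do not bound the total number of times the robots take turns. Instead we prove two properties of optimal plans. First, if the robots take turns many times, then for a while they stay separated in one fixed direction (Section 5). Second, during such a period the plan can be made to visit a configuration that is determined by a constant number of vertices (Section 4).

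Several ideas come from earlier work. Plans in which one robot moves at a time, and Lemma 5(i), are from [2]. Shortcuts between nearby configurations of equal order type are used in [3]. Letting a blocking robot take over the path of the blocked one is standard in unlabeled planning [4, 16]. The relabeling step in Lemma 11 resembles Ivanov's bound on the diameter of a finite covering space [12].

## 2 Overview of the Algorithm

### 2.1 Well-behaved optimal plans

A *move* is a motion of one robot while the other stands still. If a plan exists, then some min-sum plan is polygonal and consists of finitely many moves [2]. We call a min-sum plan with the fewest moves *minimal*. Any run of consecutive moves of a minimal plan is again minimal.

Every configuration has at least one of four *order types*: $A$ is at least $2$ above, below, left of, or right of $B$. We say that several moves *share an order type* if one of these four conditions holds throughout them.

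**Lemma 3.** *There is a constant $M=M(\Delta)$ such that any $M$ consecutive moves of a minimal plan include $12$ consecutive moves that share an order type.*

Let $V$ be the set of the $O(n)$ vertices of $\mathcal F$. For $v_1,v_2,v_3\in V$, consider the points of the line $y=y(v_3)+2$ that see both $v_1$ and $v_2$ in $\mathcal F$. If there are any, choose one, $p$, that minimizes $|v_1p|+|pv_2|$. Do the same for the lines $y=y(v_3)-2$ and $x=x(v_3)\pm2$. Let $\Gamma$ consist of $V$ and all the chosen points, so that $|\Gamma|=O(n^3)$. A configuration in $\Gamma\times\Gamma$ is *canonical*.

**Lemma 4.** *If $12$ consecutive moves of a minimal plan share an order type, then they can be replaced, at no extra cost, by at most $20$ moves that pass through a canonical configuration.*

### 2.2 Computing a min-sum plan

Assume $M\ge20$. The algorithm has three steps.

1. **Canonical points.** Compute $\mathcal F$ and $\Gamma$.
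2. **Configuration graph.** Take $\mathbf s$, $\mathbf t$ and the canonical configurations as nodes. Join two nodes by an edge whose weight is the least cost of a plan between them with at most $4M$ moves, if there is such a plan.
3. **Path computation.** Return a shortest path from $\mathbf s$ to $\mathbf t$ in this graph, or report that there is none.

Section 6 shows how to carry out Step 2 and completes the proof of Theorem 1.

## 3 Geometry of the Free Space

### 3.1 Motion in a bounded region

An *obstacle square* is an open axis-parallel square of side $2$ centered at a point in the closure of $\mathbb R^2\setminus W$. The free space is the complement of the union of these squares.

**Lemma 5.**

1. *An axis-parallel segment of length less than $2$ with both endpoints in $\mathcal F$ lies in $\mathcal F$.*
2. *If a shortest path rises, runs horizontally for a possibly zero distance, and then descends, then the horizontal part contains the top side of an obstacle square. The same holds in the other three directions.*
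3. *A closed cell of the unit grid meets $G$ in at most six components. Two points of one such component are at distance at most $2$, and every shortest path between them is $xy$-monotone.*

*Proof.* (i) An obstacle square that meets the segment contains one of its endpoints.

(ii) For small $\varepsilon>0$, the horizontal shortcut at depth $\varepsilon$ below the top of the path meets an obstacle square. That square lies under the path, between its rising and descending parts. Let $\varepsilon\to0$.

(iii) By (i), each side of the cell meets at most one component. A component that meets no side is a whole component of $G$. Again by (i), a shortest path within a component is $xy$-monotone, so its length is at most $2$. By (ii), any shortest path in $\mathcal F$ of length at most $2$ is $xy$-monotone. ∎

**Lemma 6.** *Suppose that $A$ is at least $2$ to the right of $B$ in both $(a,b)$ and $(a',b')$, and that there are $x$-monotone paths in $\mathcal F$ from $a$ to $a'$ and from $b$ to $b'$. Then two moves along these paths form a plan. The same holds for the other order types.*

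*Proof.* Move $A$ first if $x(a')\ge x(a)$, and move $B$ first otherwise. In both cases $A$ stays at least $2$ to the right of $B$. ∎

**Lemma 7.** *If the path of one robot in a plan has diameter at most $R$, then the plan can be replaced, at no extra cost, by one with $O_R(1)$ moves. If both paths have diameter at most $R$, then the new plan also has cost $O_R(1)$.*

*Proof.* A *class* is the closed set of configurations specified by an order type and, for each robot, a component as in Lemma 5(iii). By Lemmas 5(iii) and 6, any two configurations of a class are joined by two moves along shortest paths, of total length at most $4$.

Suppose the path of $B$ has diameter at most $R$. Let $N$ be a closed square of side $O(R+1)$ that contains all points within distance $3$ of this path. Only $O_R(1)$ classes occur while $A\in N$.

Scan the plan. When the current configuration has $A\in N$ and belongs to a class that occurs later, jump to the last configuration of that class. When $A$ leaves $N$, replace the part of the plan up to its return, or up to the end, by one move of $A$ followed by one move of $B$. Each class is used at most once, which gives the first claim. For the second claim, use class jumps throughout. ∎

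### 3.2 Topology near a regular point

Let $z\in G$ be regular, and let $X$ be the component of $\mathcal F\cap Q(z)$ that contains $z$. The set $X$ is a component of the free space of $W\cap(Q(z)+\square)$. When we work in $X$, obstacle squares are those of this smaller workspace, and Lemma 5 still applies.

Any two overlapping points of $X$ are linked in $X$. Moreover, $X$ is simply connected. Indeed, a loop around a non-free point would enclose the center of an obstacle square, and hence a whole hole of $W$.

A simply connected polygonal domain is a CAT(0) space, and we use three standard consequences [7].

- Shortest paths, which we also call *geodesics*, are unique. In particular, two geodesics intersect in a connected set.
- If the endpoints of one geodesic lie within distance $\delta$ of another geodesic, then so does all of it.
- For all $L,\delta>0$ there is an $\eta>0$ with the following property. A path of length at most $L$ that is at most $\eta$ longer than the geodesic between its endpoints stays within $\delta$ of that geodesic.

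A *cut* is a maximal axis-parallel segment of $X$, or a maximal segment that starts at a corner of an obstacle square and prolongs one of its sides. Both ends of a cut can be extended slightly into the complement of $X$. Since $X$ is simply connected, every loop in $X$ crosses the extended cut an even number of times. A cut therefore divides $X$ into two closed *sides* whose intersection is the cut. For a vertical cut we speak of the left and right sides, and for a horizontal cut of the upper and lower sides.

**Lemma 8.** *Let $c\in X$ be the upper right corner of an obstacle square $O$, and let $H$ be the cut going up from $c$. Consider a configuration in $X$ with one robot $U$ on $H$ and the other robot $U'$ on the left side of $H$. Then one of the following holds.*

(a) *$U'$ overlaps no point on the right side of $H$.*

(b) *The heights of the robots differ by at least $2$ and are both at least $y(c)$. The robot $U'$ is joined to $H$ by a path in $\{x\le x(c),\,y\ge y(c)\}$. The horizontal segment from the lower robot to $H$ lies in $X$ and has length less than $2$.*

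*Proof.* Suppose $U'$ overlaps a point on the right side. The link between them meets $H$, and it arrives there from the left. Up to that point it is monotone, with horizontal and vertical extent less than $2$. It therefore stays in the $x$-range of $O$, at or above the top side of $O$.

The $x$-coordinates of the two robots differ by less than $2$, so their heights differ by at least $2$. The cut $H$ has a point at the height of the lower robot, and Lemma 5(i) gives the last claim. ∎

## 4 Optimal Plans with a Fixed Order Type

In this section we prove Lemma 4. Assume that $y_A\ge y_B+2$ throughout the $12$ moves. A *valley* of $A$ is a maximal horizontal piece of its path, possibly a single point, that is entered descending and left ascending. A *peak* of $B$ is defined symmetrically.

*Every valley of $A$ and every peak of $B$ contains a vertex of $\mathcal F$.* Suppose a valley contains none. Then $\mathcal F$ is locally convex at an end of the valley, so we can cut that corner. This shortens the path and does not lower $A$ at any time, contradicting optimality. The argument for $B$ is symmetric.

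*A period without a valley of $A$ needs only three moves.* In such a period $y_A$ first rises and then descends, weakly. Let $p$ be a highest point of $A$. Move $A$ to $p$, perform the entire motion of $B$, and then perform the remaining motion of $A$. The inequality $y_A\ge y_B+2$ is preserved. The same holds for a period without a peak of $B$.

By minimality, any four consecutive moves therefore contain a valley of $A$ and a peak of $B$. So there is a time $\sigma$ in the middle four moves at which $B$ is at a vertex $v$. Let $\sigma_1\le\sigma$ be the last time, and $\sigma_2\ge\sigma$ the first time, at which $A$ is at a vertex on one of its valleys. There is no further valley between these times. Replace the period $[\sigma_1,\sigma_2]$ by three moves as above. The new plan is optimal and passes through $(p,v)$. If some highest point of $A$ in this period is a vertex, we take it as $p$ and are done.

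Otherwise, $p$ is strictly higher than $A$ is at $\sigma_1$ and $\sigma_2$. Each of the two moves of $A$ is a shortest path in the intersection of $\mathcal F$ with a half-plane, so it bends only at vertices. Hence $p$ is the unique highest point, and the two segments at $p$ lead to vertices $v_1$ and $v_2$.

Let $Y$ be the greatest height of $B$ in the period. If $y(p)>Y+2$, we could cut the corner at $p$, so $y(p)=Y+2$. It follows that $Y$ exceeds the heights of $B$ at $\sigma_1$ and $\sigma_2$. Thus $Y$ is attained on a peak, and $Y=y(v_3)$ for a vertex $v_3$.

Replace $p$ by the point of $\Gamma$ chosen for $v_1,v_2,v_3$ on the line $y=Y+2$. The cost does not increase. Each of the two segments spans the same range of heights as before, so the plan remains feasible. It now passes through a canonical configuration, which proves Lemma 4. ∎

## 5 Optimal Motion Far from Clutter

In this section we prove Lemma 3. We first show that a plan with many moves has a long part in which both robots follow almost shortest paths. We then show that, in such a part, either $12$ consecutive moves share an order type or one robot can go ahead of the other at no cost. The latter would contradict minimality.

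By Lemma 7 there is a constant $N=N(\Delta)\ge 7$ such that, in any $N$ consecutive moves of a minimal plan, both paths have diameter greater than $\Delta+C+1$. A *block* is a run of $3N$ consecutive moves. In the middle third of a block, each robot visits a regular point.

### 5.1 Separating the robots

A configuration $(a,b)$ is *clean* if neither point is pinched and $d(a,b)\ge12$. We use the following construction twice.

**Advancing $B$.** Suppose that, in the middle third of a block, $A$ is at a regular point $z$ and $d(A,B)\ge12$. Keep $A$ at $z$. Move $B$ along its original path until it reaches a regular point or its distance from $z$ drops to $12$. There is no collision, because $z$ is not pinched. The resulting configuration is clean. The path used has diameter at most $\Delta+1$ and lies within the block. We can equally move $B$ backwards along its path.

**Lemma 9.** *Every block contains a configuration from which a clean configuration can be reached at cost $O_\Delta(1)$.*

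*Proof.* By Lemma 7, it suffices to reach a clean configuration by a motion of bounded diameter. Take a time in the middle third at which $A$ is at a regular point $z$. If $d(A,B)\ge12$, advance $B$.

Otherwise, follow the plan until $d(A,B)=12$ or $A$ reaches the boundary of $z+(C/2)\square$. In the first case the configuration is clean. In the second case the robots have stayed in the set $X$ of Section 3.2, within distance $12$ of each other. Assume that $A$ has reached the right edge of the square.

Take vertical lines near $x=x(z)+20$ and $x=x(z)+C/2-20$ that contain no vertex of $X$. Consider the geodesic between the initial and final positions of $A$. Let $H_1$ be the cut at its first crossing of the first line, and let $H_2$ be the cut at its last crossing of the second. Both robots start on the left side of $H_1$ and finish on the right side of $H_2$. Let $u$ and $v$ be the lowest points of $H_1$ and $H_2$, and let $\gamma$ be the geodesic from $u$ to $v$.

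The greatest height of $\gamma$ is attained on the top side of an obstacle square $O$. This follows from Lemma 5(ii) if it is attained only in the interior of $\gamma$, and from the choice of $u$ and $v$ otherwise. Follow $\gamma$ from there towards an endpoint whose horizontal distance from $O$ is at least $C/8$. After reversing time and reflecting if necessary, we may assume that this endpoint is $v$ and that $\gamma$ leaves the top side of $O$ at its right corner $c$.

Let $H$ be the cut going up from $c$. The path $\gamma$ meets $H$ only at $c$. Hence $H_1$ and the initial positions lie on the left side of $H$, while $H_2$ and the final positions lie on its right side. Apply Lemma 8 at the first time at which a robot is on $H$.

In case (a), move that robot down $H$ to $c$ and then along $\gamma$ to $v$. It stays on the right side of $H$, so there is no collision. In case (b), move the lower robot horizontally to $H$, down to $c$, and along $\gamma$ to $v$. It never rises above its initial height, so again there is no collision. In both cases the robots end up in $Q(z)$ and more than $12$ apart. ∎

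### 5.2 Plans that are almost geodesic

For configurations $\mathbf p=(a_0,b_0)$ and $\mathbf q=(a_1,b_1)$, put
$$\mu(\mathbf p,\mathbf q)=\min\{d(a_0,a_1)+d(b_0,b_1),\ d(a_0,b_1)+d(b_0,a_1)\}.$$
An *unlabeled plan* from $\mathbf p$ to $\mathbf q$ may end at $(a_1,b_1)$ or at $(b_1,a_1)$. The *defect* of a plan is its cost minus the value of $\mu$ at its ends. The function $\mu$ satisfies the triangle inequality. Hence the defects of disjoint parts of a plan add up to at most the defect of the whole.

**Lemma 10.** *If $\mathbf p$ and $\mathbf q$ are clean and $\mu(\mathbf p,\mathbf q)<\infty$, then some unlabeled plan between them has cost at most $\mu(\mathbf p,\mathbf q)+16$.*

*Proof.* Name the points so that shortest paths $\gamma_A$ from $a_0$ to $a_1$ and $\gamma_B$ from $b_0$ to $b_1$ attain $\mu$. Say that a point is *near* a path if it is linked to a point of the path.

Moving $A$ first and then $B$ fails only if $b_0$ is near $\gamma_A$ or $a_1$ is near $\gamma_B$. The opposite order fails only if $a_0$ is near $\gamma_B$ or $b_1$ is near $\gamma_A$.

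Suppose that $b_0$ is near $\gamma_A$ and $a_0$ is near $\gamma_B$. Exchanging the two paths through the links removes more than $16$ in length and adds less than $8$. This contradicts the definition of $\mu$. In the same way, it is impossible that $a_1$ is near $\gamma_B$ and $b_1$ is near $\gamma_A$.

So if both orders fail, we may assume by symmetry that $b_0$ and $b_1$ are linked to points $p_0$ and $p_1$ of $\gamma_A$. Move $B$ from $b_0$ to $p_0$ and along $\gamma_A$ to $a_1$. Then move $A$ along $\gamma_A$ to $p_1$ and on to $b_1$. The moving robot stays at distance at least $8$ from the standing one, which is not pinched, so there is no collision. The cost is at most $8+|\gamma_A|+d(p_0,p_1)\le|\gamma_A|+|\gamma_B|+16$. ∎

**Lemma 11.** *For every $\eta>0$ there is a constant $M$ such that any $M$ consecutive moves of a minimal plan contain five consecutive blocks whose union has defect at most $\eta$.*

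*Proof.* Split the $M$ moves into two halves, and suppose that each half can be replaced by a strictly cheaper unlabeled plan. If one of the replacements preserves the labels, it improves the original plan. If both exchange the labels, then using both of them improves it. So one of the halves is optimal even among unlabeled plans.

Apply Lemma 9 to the first and last blocks of that half, and join the two clean configurations by Lemma 10. It follows that the part between these blocks has defect at most $K$, for some $K=K(\Delta)$. If $M$ is large enough, this part contains more than $K/\eta$ disjoint runs of five blocks. One of them has defect at most $\eta$. ∎

### 5.3 Letting one robot go ahead

Let $L$ be a sufficiently large absolute constant, and take $C\ge4L$. Put $\delta=1/100$. Choose $\eta<\delta$ as in Section 3.2, for paths of length at most $2L$. Let $\Pi$ be the run of five blocks given by Lemma 11. The *past* and *future* of a robot are the parts of its path in $\Pi$ before and after its current position.

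Since $\Pi$ has defect at most $\eta$, every subpath of either robot is at most $\eta$ longer than the distance between its endpoints. We record two consequences. Let $a$ and $b$ be any points on the paths of $A$ and $B$ with $d(a,b)\ge12$.

**(P1)** If $a$ is not pinched, it does not overlap both the past and the future of $B$. Otherwise the path of $B$ would contain a subpath through $b$ of length more than $16$ whose endpoints are at distance less than $8$.

**(P2)** If $(a,b)$ is clean, it is impossible that $a$ overlaps the future of $B$ and $b$ overlaps the future of $A$. Otherwise, exchanging the two futures through the links would show that the defect exceeds $8$. The same holds for the two pasts.

Consider the configurations reached from a configuration in a given block by at most one move along the original paths, within the block. A robot *departs first* in the block if, from one of these configurations, it can travel to its final position in $\Pi$ while the other robot stands still. We require its route to be no longer than its future and to coincide with its future after the block. A robot *arrives first* in a block if the other robot departs first there in the time-reversed plan.

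**Lemma 12.** *Suppose that, within a block of $\Pi$, robot $A$ starts at a regular point and travels a length $L$ while $d(A,B)<12$. Then either $12$ consecutive moves share an order type, or some robot both departs first and arrives first in this block.*

*Proof.* The whole motion takes place in the set $X$ of Section 3.2, as do the shortest paths between its points. Let $\gamma_A$ and $\gamma_B$ be the geodesics between the initial and final positions of the two robots. Each robot stays within $\delta$ of its geodesic. The lengths traveled by the two robots in any period differ by at most $25$.

**Case 1: a straight stretch.** Suppose that, after a symmetry of the square, there is a period $I$ with the following properties. Robot $A$ travels a length $1500$ during $I$. Each robot advances along a geodesic, staying within $2\delta$ of it, and all edges of these two geodesics make an angle of at most $60^\circ$ with the positive $x$-axis.

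A shortest path between two positions of a robot in $I$ also stays within $2\delta$ of that geodesic. It therefore contains no vertical segment of length $2$, and by Lemma 5(ii) it is $x$-monotone. Divide $I$ into thirds according to the length traveled by $A$.

Suppose that, at some time in the middle third, one robot $U$ is at least $2$ to the right of the other. The shortest path from $U$ to its position at the end of $I$ moves rightwards, so it avoids the other robot. The future of $U$ after $I$ is at distance more than $4$ from the standing robot, which is not pinched. Hence $U$ departs first. By the symmetric argument, $U$ also arrives first.

Otherwise the heights of the robots differ by at least $2$ throughout the middle third, so one order type holds throughout. Since the robots stay within distance $12$, each move has length at most $25$. The middle third therefore contains $12$ complete moves.

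**Reduction to a common vertex.** The set $\gamma=\gamma_A\cap\gamma_B$ is a path, possibly empty. Join the two initial positions by a geodesic, and likewise the two final positions.

If $\gamma$ is empty, these two geodesics bound a geodesic quadrilateral together with $\gamma_A$ and $\gamma_B$. Otherwise, the part of $\gamma_A$ or $\gamma_B$ before or after $\gamma$ is a side of a geodesic triangle. After we delete shared tails, which have length less than $12$, each of these figures is a simple polygon in $X$ with at most four convex vertices, or is degenerate. (This is the hourglass structure of [11].) Its sides therefore turn by at most $2\pi$ in total.

Suppose that $\gamma$ has no vertex at distance at least $2100$ from both of its ends. Then $\gamma_A$ and $\gamma_B$ together turn by at most $8\pi$, outside a constant number of pieces of constant length. As $L$ is large, there is a period in which $A$ travels a length $1500$ and the corresponding pieces of both geodesics turn by at most $5^\circ$. The displacements of the robots over this period differ by at most $24$, so we are in Case 1. The following case remains.

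**Case 2: a common vertex.** Let $c$ be a vertex of $\gamma$ at distance at least $2100$ from both of its ends. The two geodesics traverse $\gamma$ in the same direction, because their initial points are within distance $12$ of each other.

The bend at $c$ wraps around a corner of an obstacle square $O$. By symmetry, assume that $c$ is the upper right corner of $O$, and that $\gamma$ arrives from the upper left and leaves to the lower right. Let $H$ and $H'$ be the cuts going up and to the right from $c$. Each geodesic meets these cuts only at $c$. There it passes from the left side of $H$ to the right side, and from the upper side of $H'$ to the lower side.

Suppose a robot touches $H$ at distance more than $2000$ from $c$. Then the last $1900$ units of $\gamma$ before $c$ lie within $\delta$ of $H$, and we are in Case 1 after a rotation. The same holds for $H'$. So we may assume that all contacts with $H$ and $H'$ occur within distance $2000$ of $c$.

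Let $\xi(p)$ be the distance from $p$ to the end of $\gamma_A$. While the robots are within distance $2050$ of $c$, both are within $\delta$ of $\gamma$. Since they do not overlap, their values of $\xi$ differ by more than $1$. The same robot therefore has the smaller value throughout this period, and we call it the *leader*.

We claim that the leader departs first. Apply Lemma 8 at the first time at which a robot $U$ is on $H$. It suffices to show that the geodesic from the leader to its position at the end of the present motion avoids the other robot. The rest of its future is far from that robot.

In case (a), the geodesic from $U$ stays on the right side of $H$, so it avoids $U'$. Moreover, $U$ is the leader. Otherwise $U'$ would be within $\delta$ of a point of $\gamma$ that lies either between $U$ and $c$ or beyond $c$. In both cases $U'$ would be within $2\delta$ of $H$, contradicting (a).

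In case (b), let $p$ be the position of the lower robot and $q$ that of the upper robot. Both lie on the upper side of $H'$. We have
$$d(p,c)<2+y(p)-y(c)\le y(q)-y(c)\le d(q,c).$$
Since $y(q)\ge y(c)+2$, the point of $\gamma$ nearest to $q$ precedes $c$. Hence
$$\xi(q)\ge d(q,c)+\xi(c)-2\delta>\xi(p)-2\delta,$$
and the lower robot is the leader.

Let $r$ be the first point at which the geodesic from $p$ meets $H'$. There is a path from $p$ to $r$ of height at most $y(p)$: go horizontally to $H$, down to $c$, and along $H'$. Suppose the geodesic rose above $y(p)$ before reaching $r$. By Lemma 5(ii) it would cross a cut going up from a corner of an obstacle square whose top is higher than $y(p)$. This cut would separate $p$ from $r$, which is impossible. So up to $r$ the geodesic stays at least $2$ below $q$.

After $r$ it stays on the lower side of $H'$. A link from there to $q$ would meet $H'$ and so have vertical extent at least $2$, which is impossible. This proves the claim.

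Reversing time and reflecting in the diagonal through $c$ exchanges $H$ with $H'$ and the leader with the other robot. The same argument therefore shows that the leader arrives first. ∎

**Lemma 13.** *Suppose that no $12$ consecutive moves of $\Pi$ share an order type. Then in each block of $\Pi$ some robot both departs first and arrives first.*

*Proof.* Take a time in the middle third of the block at which $A$ is at a regular point. If $d(A,B)<12$, follow the plan until $d(A,B)=12$ or $A$ has traveled a length $L$. In the second event, Lemma 12 finishes the proof. In the first event, the configuration is clean.

We may therefore assume that there is a time at which $A$ is not pinched and $d(A,B)\ge12$, and at which $A$ is at a regular point unless the configuration is clean. By (P1):

1. $B$ departs first or $A$ arrives first.

If the configuration is not clean, advance $B$ forwards or backwards as in Section 5.1. Applying (P2) to the resulting clean configurations gives:

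2. Some robot departs first.
3. Some robot arrives first.

Repeating the argument with the roles of the robots exchanged, we are either done by Lemma 12 or obtain:

4. $A$ departs first or $B$ arrives first.

By statement 2 and symmetry, assume that $A$ departs first. If $A$ also arrives first, we are done. Otherwise $B$ departs first by statement 1 and arrives first by statement 3. ∎

*Proof of Lemma 3.* Take $M$ from Lemma 11, and suppose that no $12$ consecutive moves of $\Pi$ share an order type. Apply Lemma 13 to the first, third and fifth blocks. Two of them yield the same robot, say $A$. So $A$ departs first in the earlier block and arrives first in the later one.

Make the preparatory move in the earlier block, if there is one. Move $A$ along its route to its waiting position in the later block. Then move $B$ to the later block along the route provided there, and make the final preparatory move, if there is one.

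The route of $A$ is altered only in the earlier block, and that of $B$ only in the later one. Hence both long moves avoid the standing robot, and the cost does not increase. We have used four moves and split at most two existing moves, while replacing at least one entire block. This contradicts minimality. ∎

## 6 Analysis of the Algorithm

### 6.1 Proof of Theorem 1

Every path in the configuration graph is a plan. Conversely, take a minimal plan and divide it into runs of $M$ moves. Apply Lemmas 3 and 4 in every complete run. We obtain a min-sum plan that visits a node of the graph at least once in every $4M$ moves. The algorithm therefore returns a min-sum plan whenever a plan exists.

The graph has $O(n^6)$ nodes, so it remains to compute one edge weight. A plan with $m\le4M$ moves has $O(m)$ waiting positions, and we treat their coordinates as variables.

Consider a move during which the other robot stands at $q$. It may be taken to be a shortest path in $\mathcal F$ minus the interior of $q+2\square$. Such a path bends only at points of $V$ and at corners of $q+2\square$. Splitting it at these corners gives at most five pieces. Each piece is either a single segment, or consists of a segment to a vertex, a path in the visibility graph of $V$, and a segment from a vertex.

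The visibility edges that avoid the interior of $q+2\square$ depend only on the cell containing $q$ in a fixed arrangement of $O(n^2)$ lines. For each cell, we precompute all shortest paths that use only those edges.

Now enumerate, for every move, the moving robot, the cell of $q$, the corners visited, and the first and last vertex of each piece. There are $n^{O(m)}$ choices. For each choice, feasibility and cost are expressed by a first-order formula over the reals with $O(m)$ variables and polynomially many polynomials of constant degree. For fixed $m$, quantifier elimination [17] decides in polynomial time whether the minimum is attained, and finds a minimizer if it is. A cheapest plan with at most $4M$ moves attains the minimum for its own choice. So the best of these solutions gives the edge weight. ∎

### 6.2 Proof of Corollary 2

We first locate the pinched points. Let $p,q\in G$ overlap without being linked. By Lemma 5(i) and symmetry, assume that $p=(0,0)$ and $q=(a,b)$ with $0<a,b<2$.

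An obstacle square that meets the bounding box of $p$ and $q$ contains its upper left or its lower right corner. If no square of the first kind met one of the second kind, then the boundary of the union of the first kind would give a link. So two such squares intersect. Their centers $u$ and $v$ satisfy $\|u-v\|_\infty<2$, and hence no point of the segment $uv$ is free.

We also have
$$-1<x(u)\le a-1,\quad 1\le y(u)<b+1,\qquad 1\le x(v)<a+1,\quad -1<y(v)\le b-1.$$
These inequalities imply that $uv$ crosses $pq$, and $pq$ lies in the interior of $W$. Thus every pinched point lies within constant distance of a chord of $W$ that has length $O(1)$, avoids $\mathcal F$, and has points of $G$ on both sides.

Choose a maximal family of such chords that are pairwise at distance at least $10$, and let $m$ be its size. Every pinched point is within constant distance of one of them. Cutting $W$ along these chords produces at least $m+1-h$ pieces. Each piece contains a component of $G$, so there are at most two pieces and $m\le h+1$. The non-regular points are therefore covered by $2h+1$ squares of side $O(C)$, and $\Delta=O(h+1)$. This proves the first case.

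In the second case, each chord joins two points of the same boundary component. Every cut then adds a piece, so $m\le1$. The sets of points $z$ for which $Q(z)$ contains a given hole are closed, pairwise disjoint, and of diameter at most $2C$. Hence $\Delta=O(1)$. ∎
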